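# Mehler–Heine formulae for chromatic polynomials of dense graphs and the number of acyclic orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of acyclic orientations of an arbitrary dense expander graph is determined up to a factor $1+o(1)$. This is a special case of a formula of Mehler–Heine type for the chromatic polynomial, valid locally uniformly in the complex plane. The formula is expressed through a saddle point of the multivariate independence polynomial, which has as many variables as the graph has vertices. It follows that the chromatic roots in any fixed disc are eventually real and simple and converge to the nonnegative integers. We also obtain an irreducibility theorem, and we show that every graph of large minimum degree has a chromatic root close to each small integer.

## 1 Introduction

Let $G$ be a simple graph on a set $V$ of $n$ vertices, with chromatic polynomial $P_G$. By a theorem of Stanley [17], the number of acyclic orientations of $G$ is $a(G)=(-1)^nP_G(-1)$. We consider the problem of finding an asymptotic formula for $a(G)$, and for $P_G(q)$ at any fixed $q\in\mathbb C$, when $G$ is a general dense graph.

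Such formulae are known for graphs with an exact block structure. Complete bipartite graphs were treated by Lovász and Vesztergombi [12] and by Khera, Lundberg and Melczer [11]. Recently Sun [18] studied complete multipartite graphs and blow-ups of a fixed graph, and Corcoran, Lundberg and Rodriguez [4] studied complete multipartite graphs together with the longest directed path. In these families, vertices in the same block are interchangeable, which reduces the problem to an integral in few variables. For general graphs there are upper and lower bounds that differ by exponential factors [8, 10]. For random graphs the concentration of $\log a(G)$ was studied in [14]. The limit theory for dense graphs in [5] concerns $|q|$ of order $n$. To our knowledge, no formula with relative error $o(1)$ was available for general dense graphs.

For $0<\delta\le1$, we call $G$ a *$\delta$-expander* if the number of edges leaving each set $U\subseteq V$ satisfies
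$$e(U,V\setminus U)\ge\delta\,|U|\,|V\setminus U|. \tag{1.1}$$
For a suitable fixed $\delta$, this covers all graphs of minimum degree at least $(\frac12+\varepsilon)n$, blow-ups of a fixed connected graph with classes of linear size, and almost all random graphs with fixed edge probability. Write $N[v]$ for the closed neighborhood of $v$, and put
$$Q_U(x)=\sum_{J\subseteq U\text{ independent}}(-1)^{|J|}\prod_{v\in J}x_v,\qquad Q=Q_V,$$
$$\mathcal S=\{x\in[0,\infty)^V: Q_U(x)>0\text{ for all }U\subseteq V\}.$$
Let $\xi$ maximize $\prod_v x_v$ on the closure of $\mathcal S$. We will see that
$$\tau=\xi_v\,Q_{V\setminus N[v]}(\xi) \tag{1.2}$$
is independent of $v$ and of order $1/n$. Define a matrix $B$ by
$$B_{uv}=\tau^{-1}\xi_u\xi_v\,Q_{V\setminus(N[u]\cup N[v])}(\xi)$$
for distinct nonadjacent $u,v$, and $B_{uv}=0$ otherwise. Let $\Pi$ be the orthogonal projection onto the vectors with coordinate sum zero, and put
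$$K_G=\frac{n!}{n^{n+1}\,\prod_v\xi_v\;\sqrt{\det(I-\Pi B\Pi)}}. \tag{1.3}$$
Our main result, Theorem 3.1, states that, uniformly for all $\delta$-expanders and locally uniformly in $q\in\mathbb C$,
$$(-1)^nP_G(q)=K_G\,\tau^{q}\left\{\frac1{\Gamma(-q)}+o(1)\right\},\qquad n\to\infty. \tag{1.4}$$
In particular $a(G)\sim K_G/\tau$. A determinant of a similar kind occurs in McCullagh's approximation of permanents [13].

The proof starts from the identity
$$(-1)^nP_G(q)=\Big[\prod_{v}x_v\Big]\,Q(x)^q. \tag{1.5}$$
For positive integers $q$ this counts color classes, and both sides are polynomials in $q$. Every variable has exponent one, so the saddle point method cannot be applied to the $n$-fold Cauchy integral directly. We divide $V$ into boundedly many classes and integrate over one phase per class. The remaining directions are represented exactly by bounded independent random variables.

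Formula (1.4) holds on a region containing zeros. Woodall [19] found real chromatic roots near the integers for very unbalanced complete bipartite graphs. Jacobsen and Salas [9] proposed that, for nonplanar graphs, the nonnegative integers take over the role of the Beraha numbers. Theorem 3.2 describes all bounded complex chromatic roots of dense expanders, and they conform to this picture. Theorem 3.3 deduces the irreducibility of a large class of chromatic polynomials, a topic studied in [3]. Finally, Theorem 3.4 shows that roots near the integers exist under a minimum degree condition alone. We do not obtain an asymptotic formula for sparse graphs.

## 2 Auxiliary Results

Unless stated otherwise, $G$ is a $\delta$-expander with $n\ge2$, so that $|N[v]|\ge\delta n$ for all $v$. The letters $c,C$ denote positive constants depending only on $\delta$, whose values may change. Products of vectors are taken coordinatewise, $\mathbf 1$ is the all-ones vector, and $|\cdot|$ is the Euclidean norm.

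We first recall a result of Shearer [16] and of Scott and Sokal [15, Section 2].

**Theorem 2.1.** *For every graph, the coefficients of the power series $-\log Q(x)=\sum_{\alpha\neq0}c_\alpha x^\alpha$ are nonnegative. For $x\in[0,\infty)^V$ the following are equivalent:*

1. *$x\in\mathcal S$;*
2. *$Q$ has no zero in the polydisc $|z_v|\le x_v$;*
3. *the series converges at $x$.*

Here $c_\alpha=1$ if $\alpha$ is a unit vector, and $-\log Q_U$ consists of the terms with $\operatorname{supp}\alpha\subseteq U$. Hence, on the closure of $\mathcal S$, the value $Q_U(x)\in[0,1]$ is decreasing in $U$ and in $x$, and
$$Q_UQ_{U'}\ge Q_{U\cup U'}Q_{U\cap U'}. \tag{2.1}$$
We also use the recursion
$$Q_{U\cup\{v\}}=Q_U-x_vQ_{U\setminus N[v]},\qquad v\notin U. \tag{2.2}$$

**Lemma 2.1.** *We have $Q(\xi)=0$, and the number $\tau$ in (1.2) does not depend on $v$. Moreover, for all $v\in V$ and $S\subseteq V$,*
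$$\frac{e^{-1/\delta^2}}{n}\le\tau\le\xi_v\le\frac1{\delta n},\qquad Q_{V\setminus S}(\xi)\ge|S|\tau.$$

*Proof.* By (2.2) and induction, $Q_U(x)\ge1-\sum_{v\in U}x_v$ whenever $\sum_vx_v<1$. Thus $\mathbf 1/n$ lies in the closure of $\mathcal S$, and $\prod_v\xi_v\ge n^{-n}$. By maximality $\xi\notin\mathcal S$, so there is a minimal set $U$ with $Q_U(\xi)=0$. If $U\ne V$, some $v\notin U$ has a neighbor in $U$, and (2.2) gives $Q_{U\cup\{v\}}(\xi)<0$, which is impossible. Hence $Q(\xi)=0$, and near $\xi$ the set $\mathcal S$ is defined by $Q>0$. Since $\partial_vQ=-Q_{V\setminus N[v]}$ is nonzero at $\xi$, the Lagrange condition is (1.2).

Put $f(S)=Q_{V\setminus S}(\xi)$. For $u\notin S$,
$$f(S\cup\{u\})-f(S)=\xi_u f(S\cup N[u])\ge\tau .$$
Therefore $f(S)\ge|S|\tau$. Together with $\tau=\xi_vf(N[v])$, this gives $\tau\le\xi_v\le1/(\delta n)$.

If $u\notin S$ has a neighbor in $S$, then (2.1) gives
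$$\xi_uf(S\cup N[u])\le\frac{\tau f(S)}{f(S\cap N[u])}\le\frac{f(S)}{|S\cap N[u]|}.$$
Choose $v$ with $\xi_v\ge1/n$ and start from $S=N[v]$, so that $f(S)\le n\tau$. As long as $S\ne V$, condition (1.1) provides a vertex $u\notin S$ with at least $\delta^2n$ neighbors in $S$. Adding such vertices one at a time, we obtain $1=f(V)\le n\tau\,(1+\delta^{-2}n^{-1})^n$. ∎

In particular $n\tau\le1$, and whenever $\max_v|z_v|\le200$,
$$\left|\partial_{z_{v_1}}\cdots\partial_{z_{v_k}}Q_U(\xi z)\right|\le(\delta n)^{-k}e^{200/\delta},\qquad k\ge0. \tag{2.3}$$

The next inequality controls $Q$ on the whole torus through the saddle point.

**Lemma 2.2.** *For $\theta\in\mathbb R^V$ put $m(\theta)=\frac1n\sum_v(1-\cos\theta_v)$. Then $|Q(\xi e^{i\theta})|\ge c\,m(\theta)$.*

*Proof.* Write $z=e^{i\theta}$, $m=m(\theta)$ and $U_v=V\setminus N[v]$. For $0\le\rho<1$ set
$$\psi_U(\rho)=\log\frac{|Q_U(\rho\xi z)|}{Q_U(\rho\xi)}=\sum_{\operatorname{supp}\alpha\subseteq U}c_\alpha\xi^\alpha\rho^{|\alpha|}\big(1-\cos(\alpha\cdot\theta)\big)\ge0,$$
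where $|\alpha|=\sum_u\alpha_u$.

For every $U\subseteq U_v$, Lemma 2.1 gives $Q_U(\xi)\ge c$. By (2.3), there is $c_1=c_1(\delta)>0$ such that all these polynomials are at least $c/2$ at $x=(1+c_1)\xi$. Theorem 2.1, applied to the graph induced on $U_v$, then shows for $u\in U_v$ that
$$\sum_{\operatorname{supp}\alpha\subseteq U_v}\alpha_uc_\alpha x^\alpha=\frac{x_uQ_{U_v\setminus N[u]}(x)}{Q_{U_v}(x)}\le\frac Cn .$$
We have $1-\cos(\alpha\cdot\theta)\le|\alpha|\sum_u\alpha_u(1-\cos\theta_u)$ and $|\alpha|^2\le C(1+c_1)^{|\alpha|}$. It follows that $\psi_{U_v}'(\rho)\le Cm$ for $0\le\rho\le1$.

Let $\frac12\le\rho_0<1$. The terms with $|\alpha|=1$ give
$$\psi_V(\rho_0)-\psi_{U_v}(\rho_0)\ge d_v:=\frac\tau2\sum_{u\in N[v]}(1-\cos\theta_u).$$
Here $0\le d_v\le1$ and $\sum_vd_v\ge c\,nm$. Consequently, for $\rho_0\le\rho\le1$,
$$|Q_{U_v}(\rho\xi z)|\le e^{\psi_V(\rho_0)}\,Q_{U_v}(\rho\xi)\left(1-\tfrac12d_v+C(1-\rho_0)m\right).$$
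Put $\kappa_v=\int_{\rho_0}^1\xi_vQ_{U_v}(\rho\xi)\,d\rho$. Then $\kappa_v\ge(1-\rho_0)\tau$ and $\sum_v\kappa_v=Q(\rho_0\xi)\le(1-\rho_0)/\delta$. Integrating
$$\frac{d}{d\rho}Q(\rho\xi z)=-\sum_v\xi_vz_vQ_{U_v}(\rho\xi z)$$
from $\rho_0$ to $1$, we find
$$|Q(\xi z)|\ge e^{\psi_V(\rho_0)}\sum_v\kappa_v\left(\tfrac12d_v-C(1-\rho_0)m\right)\ge e^{\psi_V(\rho_0)}(1-\rho_0)\big(c-C(1-\rho_0)\big)m.$$
Choosing $1-\rho_0$ to be a sufficiently small constant completes the proof. ∎

Define
$$D(\theta)=\min_{\varphi\in\mathbb R}m(\theta+\varphi\mathbf 1)=1-\Big|\frac1n\sum_ve^{i\theta_v}\Big|.$$
The function $t\mapsto Q(t\xi e^{i\theta})$ has no zeros in $|t|<1$. Hence Lemma 2.2, the minimum principle and (2.3) give
$$|Q(t\xi e^{i\theta})|\ge cD(\theta)-C\max(|t|-1,0),\qquad|t|\le2. \tag{2.4}$$

**Lemma 2.3.** *There are $\gamma,\sigma\in(0,\frac14)$, depending only on $\delta$, with the following property. Let $f$ be entire, with $f(0)=1$ and $|f(t)-Q(t\xi)|\le\sigma$ for $|t|\le2$. Then*
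$$f(t)=(1-t/\lambda)R(t),\qquad|\lambda-1|\le\gamma/2,$$
*where $R$ has a holomorphic logarithm on $|t|\le1+2\gamma$ with $\log R(0)=0$ and $|\log R|\le C$.*

*Proof.* The polynomial $R_0(t)=Q(t\xi)/(1-t)$ and its derivative are bounded by $C$ on $|t|\le2$, and $R_0(1)=n\tau\ge c$. Thus $|R_0|\ge c$ on an arc around $1$. Lemma 2.2 gives such a bound on the rest of the unit circle. By the minimum principle it holds on the unit disc, and hence on $|t|\le1+2\gamma$ for a suitable $\gamma$.

For small $\sigma$, Rouché's theorem shows that $f$ has exactly one zero $\lambda$ in this disc, and $c|\lambda-1|\le|Q(\lambda\xi)|\le\sigma$. The function $R$ is bounded below on $|t|=1+2\gamma$ and above on $|t|=2$. Therefore $R'/R$ is bounded on $|t|\le1+2\gamma$. ∎

Given a partition $V=V_1\cup\dots\cup V_r$, put $n_j=|V_j|$. Let $\bar z$ be obtained from $z\in\mathbb C^V$ by averaging over each class (the bar does not denote conjugation), and let $Mz=z-\bar z$. Thus $M$ is an orthogonal projection whose absolute row and column sums are at most $2$.

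**Lemma 2.4.** *For every $\varepsilon>0$ there is $\beta=\beta(\delta,\varepsilon)>0$ such that $V$ has a partition with all $n_j\ge\beta n$ and*
$$|Q(\xi z)-Q(\xi\bar z)|\le\varepsilon\qquad\text{whenever }\max_v|z_v|\le200.$$

*Proof.* Let $W_{uv}$ be the indicator that $u,v$ are distinct and nonadjacent, and let $b_v=n\xi_v\le1/\delta$. Then
$$Q(\xi z)=\sum_{k\ge0}\frac{(-1)^k}{k!\,n^k}\sum_{v_1,\dots,v_k}\ \prod_{i<j}W_{v_iv_j}\prod_ib_{v_i}z_{v_i}.$$
The terms with $k>k_0(\delta,\varepsilon)$ contribute at most $\varepsilon/4$.

Let $\eta>0$. The weak regularity lemma of Frieze and Kannan [6] gives a partition into $O_\eta(1)$ classes and a matrix $W'$ with entries in $[0,1]$, constant on products of classes, such that
$$\Big|\sum_{u\in S,\,v\in T}(W_{uv}-W'_{uv})\Big|\le\eta n^2\qquad\text{for all }S,T\subseteq V.$$
Refine the partition so that $b$ varies by at most $\eta$ on each class. If there are now $r'$ classes, merge all those of size below $\eta n/r'$ into a largest class. We obtain classwise constant $W'$ and $b'$ for which the last inequality holds with $3\eta$, and $\sum_v|b_v-b'_v|\le C\eta n$.

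Replace the factors $W$ and $b$ by $W'$ and $b'$ one at a time. This changes the sum over $k\le k_0$ by $O_{\delta,k_0}(\eta)$, which is at most $\varepsilon/4$ for small $\eta$. The resulting expression takes the same value at $z$ and at $\bar z$. ∎

Next we express a squarefree coefficient as an expectation. Averages of this general kind are familiar for permanents [7]. Here it matters that the weights are probabilities and that the resulting points have prescribed class sums.

Let $x_v=2e^{i\varphi_v}$ be independent, where $\varphi_v$ has density $(1+\cos\varphi)/2\pi$. Then
$$\mathbb Ex_v=1,\qquad\mathbb Ex_v^k=0\quad(k\ge2).$$
Put $a_{jk}=n_j^k(n_j-k)!/n_j!\le e^k$. Let $w_1,\dots,w_r$ be further independent variables, where $|w_j|=9$ and the argument of $w_j$ has density
$$\frac1{2\pi}\Big(1+2\sum_{k=1}^{n_j}a_{jk}9^{-k}\cos k\varphi\Big)>0.$$
Then $\mathbb Ew_j^k=a_{jk}$ for $k\le n_j$. We regard $w$ as a classwise constant vector and set $y=wMx$. Thus $\bar y=0$ and $|y_v|\le36$.

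**Lemma 2.5.** *If a polynomial $f$ is homogeneous of degree $n_j$ in the variables of $V_j$ for each $j$, then*
$$\Big[\prod_vz_v\Big]f=\prod_{j=1}^r\frac{n_j!}{n_j^{n_j}}\cdot\mathbb Ef(\mathbf 1+y).$$

*Proof.* Write $f(\mathbf 1+u)=\sum_kf_k(u)$, where $f_k$ has degree $k_j$ in the variables of $V_j$. If $\bar z_j$ denotes the mean of $z$ on $V_j$, then
$$f(z)=\sum_kf_k(Mz)\prod_j\bar z_j^{\,n_j-k_j}.$$
For any polynomial $h$, both $[\prod_vz_v]\,e^{\sum_vz_v}h(z)$ and $\mathbb Eh(x)$ equal the sum of the squarefree coefficients of $h$. Taking $h(z)=f_k(Mz)$ and comparing degrees gives
$$\Big[\prod_vz_v\Big]f_k(Mz)\prod_j\bar z_j^{\,n_j-k_j}=\prod_j\frac{(n_j-k_j)!}{n_j^{n_j-k_j}}\;\mathbb Ef_k(Mx)=\prod_j\frac{n_j!}{n_j^{n_j}}\;\mathbb Ef_k(wMx).$$
Summing over $k$ proves the lemma. ∎

The last auxiliary result bounds exponential moments. Its proof uses the entropy method [2] and an argument of Bobkov and Götze [1].

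**Lemma 2.6.** *Let $g$ be holomorphic near the polydisc $\{\max_v|z_v|\le2\}$. Suppose that, on this polydisc, its partial derivatives of order $k=1,2,3$ are bounded by $Kn^{1-k}$ and its Hessian has operator norm at most $1/50$. Then*
$$\mathbb E\,\big|e^{g(x)-g(\mathbf 1)}\big|\le C_K\exp\big(32\,|\nabla g(\mathbf 1)|^2\big),$$
*where $C_K$ depends only on $K$.*

*Proof.* Let $f(x)$ be real and bounded, and let $\operatorname{osc}_vf$ be its oscillation in $x_v$ when the other variables are fixed. If $\sum_v(\operatorname{osc}_vf)^2\le W(x)$, then
$$\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{W/4}. \tag{2.5}$$
Indeed, tensorization of entropy, Hoeffding's lemma and entropy duality give
$$\operatorname{Ent}(e^{af})\le\frac{a^2}8\,\mathbb E[We^{af}]\le\frac{a^2}2\Big(\operatorname{Ent}(e^{af})+\mathbb Ee^{af}\,\log\mathbb Ee^{W/4}\Big).$$
Hence the derivative of $a^{-1}\log\mathbb Ee^{af}$ is at most $\log\mathbb Ee^{W/4}$ for $0<a\le1$, which proves (2.5).

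In the rest of the proof, implied constants depend on $K$. Put $U=|\nabla g(x)|^2$. We have $\operatorname{osc}_v\Re g\le4|\partial_vg|+O(1/n)$, so (2.5) yields
$$\mathbb Ee^{\Re g-\mathbb E\Re g}\le C_K\,\mathbb Ee^{8U}.$$
Changing $x_v$ by $\Delta$ changes $\nabla g$ by $\Delta$ times column $v$ of the Hessian, up to entries of size $O(n^{-2})$. Thus $\operatorname{osc}_vU\le16|p_v|+O(1/n)$, where $p$ is the Hessian applied to the complex conjugate of $\nabla g$. It follows that
$$\sum_v(\operatorname{osc}_vU)^2\le512\,U/2500+O(1).$$
Applying (2.5) to $8U$, we obtain
$$\mathbb Ee^{8U}\le C_Ke^{8\mathbb EU}\,\mathbb Ee^{4U}\le C_Ke^{8\mathbb EU}(\mathbb Ee^{8U})^{1/2},$$
and hence $\mathbb Ee^{8U}\le C_K^2e^{16\mathbb EU}$.

It remains to estimate the means. Number the vertices. For holomorphic $\phi$, Taylor's formula gives
$$\phi(x)-\phi(\mathbf 1)=\sum_v(x_v-1)\,\partial_v\phi(x_1,\dots,x_{v-1},1,\dots,1)+O\big(n\max_v\sup|\partial_v^2\phi|\big).$$
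The summands are orthogonal and have mean zero. For $\phi=g$ we get $\mathbb Eg(x)-g(\mathbf 1)=O(1)$. For $\phi=\partial_ug$ we get $\mathbb E|\partial_ug(x)-\partial_ug(\mathbf 1)|^2=O(1/n)$. Therefore $\mathbb EU\le2|\nabla g(\mathbf 1)|^2+O(1)$. ∎

## 3 Main Results

We begin with the asymptotic formula.

**Theorem 3.1 (Asymptotics of Mehler–Heine type).** *Fix $0<\delta\le1$. For every $\delta$-expander, the matrix $I-\Pi B\Pi$ is positive definite, and its determinant lies between two positive constants depending only on $\delta$. Moreover,*
$$(-1)^nP_G(q)=K_G\,\tau^q\left\{\frac1{\Gamma(-q)}+o(1)\right\}$$
*as $n\to\infty$, uniformly for all $\delta$-expanders on $n$ vertices and for $q$ in compact subsets of $\mathbb C$. In particular,*
$$a(G)=\frac{n!}{n^{n+1}\,\tau\,\prod_v\xi_v\;\sqrt{\det(I-\Pi B\Pi)}}\,\big(1+o(1)\big).$$

*Proof.* Put $s=-q$, and allow constants to depend on the compact set containing $q$. Take a partition as in Lemma 2.4, with a small $\varepsilon=\varepsilon(\delta)$ to be fixed in Step 4. Until then, the constants $c,C$ are independent of $\varepsilon$. Define the homogeneous polynomial
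$$F_n(z)=[t^n]\,Q(t\xi z)^q .$$

*Step 1: the dominant zero.* Consider the convex sets
$$\mathcal D=\Big\{z:\max_v|z_v|<100,\ \sum_v|\bar z_v-1|<2\mu n\Big\},$$
$$\mathcal D'=\Big\{z:\max_v|z_v|\le80,\ \sum_v|\bar z_v-1|\le\mu n\Big\}.$$
For $z\in\mathcal D$ and $|t|\le2$, Lemma 2.4 and (2.3) give $|Q(t\xi z)-Q(t\xi)|\le\varepsilon+C\mu$. Fix $\mu=\mu(\delta)\le1$ with $C\mu\le\sigma/2$, and assume $\varepsilon\le\sigma/2$. By Lemma 2.3,
$$Q(t\xi z)=\big(1-t/\lambda(z)\big)R_z(t),$$
where the simple zero $\lambda(z)$ is holomorphic on $\mathcal D$. Put
$$g(z)=-n\log\lambda(z)-\sum_v(z_v-1),\qquad A(z)=R_z(\lambda(z)).$$
Note that $A(z)$ is the value of $-t\,\partial_tQ(t\xi z)$ at $t=\lambda(z)$. We have $\lambda(\mathbf 1)=1$, $A(\mathbf 1)=n\tau$ and $|\log A|\le C$. Implicit differentiation and (2.3) show that the partial derivatives of order $k\ge1$ satisfy
$$|\partial^kg|\le C_kn^{1-k},\qquad|\partial^k\log A|\le C_kn^{-k}\qquad\text{on }\mathcal D. \tag{3.1}$$

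Expanding $Q$ at the saddle point gives
$$Q(\xi(\mathbf 1+u))=-\tau\sum_vu_v+\frac\tau2u^TBu+O(|u|^3).$$
Hence $g(\mathbf 1)=0$ and $\nabla g(\mathbf 1)=0$, and the real matrix $H=-\operatorname{Hess}g(\mathbf 1)$ satisfies $\Pi H\Pi=\Pi B\Pi$.

By (2.4) and Theorem 2.1,
$$\log|\lambda(e^{i\theta})|\ge cD(\theta)\qquad\text{whenever }e^{i\theta}\in\mathcal D. \tag{3.2}$$
Let $\theta\to0$ along any line orthogonal to $\mathbf 1$. Then
$$n\log|\lambda(e^{i\theta})|=\tfrac12\theta^T(I-B)\theta+o(|\theta|^2),\qquad nD(\theta)\sim\tfrac12|\theta|^2.$$
Thus $I-\Pi B\Pi\ge cI$. The entries of $\Pi B\Pi$ are $O(1/n)$, so its trace and Hilbert–Schmidt norm are bounded. This proves the assertions on the determinant.

The function $R_z(\lambda(z)t)^{-s}$ is bounded on $|t|\le1+\gamma$, so its Taylor coefficients decay geometrically. Convolving them with $[t^k](1-t)^{-s}=k^{s-1}\big(1/\Gamma(s)+O(1/k)\big)$, we obtain
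$$F_n(z)=n^{s-1}\lambda(z)^{-n}\left\{\frac{A(z)^{-s}}{\Gamma(s)}+O\Big(\frac1n\Big)\right\}, \tag{3.3}$$
uniformly for $z\in\mathcal D$.

*Step 2: the Hessian is small within the classes.* For $z\in\mathcal D$ we have $|Q(\lambda(z)\xi\bar z)|\le\varepsilon$. Hence $|\lambda(z)-\lambda(\bar z)|\le C\varepsilon$, and so $|g(z)-g(\bar z)|\le C\varepsilon n$.

Let $z\in\mathcal D'$, and let $a,b$ be vectors with entries of modulus at most one. Apply Cauchy's estimate to
$$(t_1,t_2)\mapsto g(z+t_1Ma+t_2b)-g(\bar z+t_2\bar b),\qquad|t_1|\le1,\quad|t_2|\le\mu/2.$$
For $X=M\operatorname{Hess}g(z)$, the mixed derivative at the origin gives $|a^TXb|\le C\varepsilon n$. Since the entries of $X$ are at most $C/n$, the entries of $XX^*X$ are at most $C\varepsilon/n$. Thus $\|X\|^4\le\operatorname{tr}(XX^*XX^*)\le C\varepsilon$, that is,
$$\|M\operatorname{Hess}g(z)\|\le\eta:=C\varepsilon^{1/4},\qquad z\in\mathcal D'. \tag{3.4}$$

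*Step 3: the integral representation.* By (1.5), the number $(-1)^nP_G(q)\prod_v\xi_v$ is the coefficient of $\prod_vz_v$ in $F_n$. We extract the part of $F_n$ of degree $n_j$ in each class by integrating over classwise constant phases $\theta$, and then apply Lemma 2.5. This gives
$$(-1)^nP_G(q)\prod_v\xi_v=\prod_j\frac{n_j!}{n_j^{n_j}}\int_{[-\pi,\pi]^r}\mathbb EF_n\big(e^{i\theta}(\mathbf 1+y)\big)\,e^{-i\sum_v\theta_v}\,\frac{d\theta_1\cdots d\theta_r}{(2\pi)^r}.$$
The integrand is unchanged when a constant is added to $\theta$.

Let $\Theta$ be the space of real classwise constant vectors orthogonal to $\mathbf 1$, with the Euclidean measure inherited from $\mathbb R^V$. Let $\Theta_0\subset\Theta$ be the image under $\Pi$ of the set where $\theta_r=0$ and all $|\theta_j|\le\pi$. The Jacobian of this parametrization is $(\prod_jn_j/n)^{1/2}$. By Stirling's formula,
$$(-1)^nP_G(q)\prod_v\xi_v=\big(1+o(1)\big)\frac{n!}{n^n}\int_{\Theta_0}\mathbb EF_n\big(e^{i\theta}(\mathbf 1+y)\big)\,\frac{d\theta}{(2\pi)^{(r-1)/2}}. \tag{3.5}$$
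On $\Theta_0$ we have
$$nD(\theta)\ge\frac1{2n}\sum_{j,k}n_jn_k\big(1-\cos(\theta_j-\theta_k)\big)\ge c\beta^2|\theta|^2. \tag{3.6}$$

*Step 4: the contribution away from the saddle point.* Write $z^0=e^{i\theta}$ and $z=z^0(\mathbf 1+y)$, so that $\bar z=z^0$.

Suppose first that $D(\theta)>\mu^2/2$. For small $\varepsilon$, (2.4) and Lemma 2.4 give $|Q(t\xi z)|\ge c$ on a disc $|t|\le1+c$. The logarithm of this function is therefore bounded there, and $|F_n(z)|\le Ce^{-cn}$.

Now suppose that $D(\theta)\le\mu^2/2$. To estimate $|F_n(z)|$ we may add a constant to $\theta$ and assume $m(\theta)=D(\theta)$. Then $|z^0-\mathbf 1|^2=2nD(\theta)$ and $z\in\mathcal D'$. For fixed $w$, consider the function
$$x\mapsto g(z^0+z^0wMx).$$
By (3.1) and (3.4), it satisfies the hypotheses of Lemma 2.6 when $\eta$ is small. Since $\nabla g(\mathbf 1)=0$, integration of (3.4) along the segment from $\mathbf 1$ to $z^0$ shows that its gradient at $x=\mathbf 1$ has norm at most $9\eta|z^0-\mathbf 1|$. As $\sum_vz_v=\sum_vz^0_v$, Lemma 2.6 and (3.2) yield
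$$\mathbb E|\lambda(z)|^{-n}=|\lambda(z^0)|^{-n}\,\mathbb E\big|e^{g(z)-g(z^0)}\big|\le C\exp\big\{-(c-C\eta^2)\,nD(\theta)\big\}.$$

We now fix $\varepsilon$ so small that the preceding requirements hold, that $C\eta^2\le c/2$ in this estimate, and that $324\eta\le1/50$. This also fixes $\beta$ and the bound $r\le1/\beta$. By (3.3) and (3.6), the part $|\theta|>L$ of the integral in (3.5), divided by $n^{s-1}$, tends uniformly to zero as first $n\to\infty$ and then $L\to\infty$.

*Step 5: the contribution near the saddle point.* Let $\theta\in\Theta$ with $|\theta|\le L$, so that $\theta_v=O(n^{-1/2})$. In this step, implied constants may depend on $L$. Put
$$u=z-\mathbf 1=(z^0-\mathbf 1)+z^0wM(x-\mathbf 1).$$
Let $\zeta$ be a standard real Gaussian vector in the range of $M$. For $|\omega|\le2$ define
$$h(\omega)=\mathbb E\left[e^{g(\mathbf 1+\omega u)}\Big(\frac{A(\mathbf 1+\omega u)}{A(\mathbf 1)}\Big)^{-s}\right],$$
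$$h_0(\omega)=\mathbb E\exp\Big\{\frac{\omega^2}2(\theta+\zeta)^TH(\theta+\zeta)\Big\}.$$
For large $n$, the points $\mathbf 1+\omega u$ lie in $\mathcal D'$. Both $g$ and $|\nabla g|$ are $O(1)$ at $\mathbf 1+\omega(z^0-\mathbf 1)$, so Lemma 2.6 gives $\mathbb E|e^{g(\mathbf 1+\omega u)}|=O(1)$. Thus $h$ is uniformly bounded. So is $h_0$, by the formula for Gaussian integrals, because $MHM$ has norm at most $\eta$ and entries $O(1/n)$.

We claim that each fixed Taylor coefficient of $h-h_0$ tends uniformly to zero. The coefficient of $\omega^k$ in $h$ is a finite linear combination of expectations of products of differentials at $\mathbf 1$, evaluated on $u$. Each product contains some number $a$ of differentials of $g$, all of order at least two, and possibly some differentials of $\log A$. The orders add up to $k$. By (3.1), such a product is a $k$-linear form with coefficients $O(n^{a-k})$.

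Insert the two parts of $u$ into this form. Each slot occupied by $z^0-\mathbf 1$ contributes a factor $O(n^{1/2})$ on summation. In the remaining $l$ slots, the matrix $z^0wM$ does not change the order of the coefficients. The expectation of $\prod_{i=1}^l(x_{v_i}-1)$ vanishes unless every index is repeated. There are $O(n^{l/2})$ such tuples, and in only $O(n^{(l-1)/2})$ of them does an index occur more than twice. Hence the expectation of the product is $O(n^{a-k/2})$.

This is $O(n^{-1/2})$ unless $k=2a$, which happens only when the product consists of $a$ copies of the Hessian of $g$. In that case we may make the following replacements with total error $O(n^{-1/2})$:

- $z^0-\mathbf 1$ by $i\theta$, and $z^0wM$ by $wM$;
- $x-\mathbf 1$ by $i$ times a standard real Gaussian vector, since only pairings matter and $\mathbb E(x_v-1)^2=-1$;
- $w$ by $\mathbf 1$, since the resulting expression is a polynomial in $w_1,\dots,w_r$ of bounded degree with bounded coefficients, and $\mathbb Ew_j^l=1+O(1/n)$.

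These replacements turn $u$ into $i(\theta+\zeta)$ and produce the corresponding coefficient of $h_0$. This proves the claim. Since $h-h_0$ is bounded on $|\omega|\le2$, we conclude that $h(1)-h_0(1)\to0$.

Finally, $\sum_v(z_v-1)=-|\theta|^2/2+o(1)$. Thus (3.3) gives, uniformly for $|\theta|\le L$,
$$\mathbb EF_n(z)=n^{s-1}(n\tau)^{-s}\left\{\frac{e^{-|\theta|^2/2}\,h_0(1)}{\Gamma(s)}+o(1)\right\}. \tag{3.7}$$

*Step 6: the Gaussian integral.* The orthogonal complement of $\mathbf 1$ is the orthogonal sum of $\Theta$ and the range of $M$. Therefore
$$\int_\Theta e^{-|\theta|^2/2}\,h_0(1)\,\frac{d\theta}{(2\pi)^{(r-1)/2}}=\det(I-\Pi B\Pi)^{-1/2}.$$
The part $|\theta|>L$ of this integral tends uniformly to zero as $L\to\infty$, because $I-\Pi B\Pi\ge cI$, the determinant is bounded below, and $\dim\Theta$ is bounded. We combine (3.5), Step 4 and (3.7), and let first $n$ and then $L$ tend to infinity. Since $n^{s-1}(n\tau)^{-s}=\tau^q/n$, the theorem follows. ∎

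**Remark 3.1.** The point $\xi$ is unique. By Theorem 2.1 and Hölder's inequality, the maximizers form a convex set in logarithmic coordinates, and positive definiteness of $I-\Pi B\Pi$ shows that each is isolated. In particular, if $G$ is vertex-transitive, then every $\xi_v$ equals the smallest positive zero of $t\mapsto Q(t\mathbf 1)$.

**Remark 3.2.** For the complete graph we have $\xi_v=\tau=1/n$ and $B=0$, and Theorem 3.1 reduces to Gauss's limit formula for $1/\Gamma$.

For $K_{m,m}$ we have $\xi_v=1-2^{-1/m}$ and $\tau\sim(\log2)/(2m)$. On the complement of $\mathbf 1$, the matrix $B$ has the simple eigenvalue $(m-1)(2^{1/m}-1)$ and the eigenvalue $1-2^{1/m}$ with multiplicity $2m-2$. Thus the determinant tends to $4(1-\log2)$, and we recover the known formula [11, 12]
$$a(K_{m,m})\sim\frac{(m!)^2}{(\log2)^{2m+1}\sqrt{\pi m(1-\log2)}}.$$

We now turn to the zeros.

**Theorem 3.2 (Bounded chromatic roots).** *Fix $\delta$ and a noninteger $R>0$. For all sufficiently large $n$, the chromatic polynomial of every $\delta$-expander has exactly $\lfloor R\rfloor+1$ zeros $q_0<q_1<\dots<q_{\lfloor R\rfloor}$ in $|q|\le R$, and they are real and simple. Uniformly in $G$,*
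$$q_k-k=(-1)^{n+k}\,\frac{P_G(k)}{k!\,K_G\,\tau^k}\,\big(1+o(1)\big),$$
*and $|q_k-k|\le(3k/(\delta n))^n$ for large $n$.*

*Proof.* By Theorem 3.1, the entire functions $\Phi(q)=(-1)^nP_G(q)\tau^{-q}/K_G$ converge locally uniformly to $1/\Gamma(-q)$. This limit has simple zeros at $k=0,1,2,\dots$, with derivative $(-1)^{k+1}k!$, and no other zeros. By Hurwitz's theorem, $\Phi$ has exactly one zero $q_k$ near each $k<R$ and no further zero in the disc. These zeros are real because nonreal zeros occur in conjugate pairs.

The derivatives converge as well, so $\Phi(k)=(-1)^{k+1}k!\,(k-q_k)(1+o(1))$. This is the stated formula. The final bound follows from $0\le P_G(k)\le k^n$, $\tau\ge c/n$ and $K_G\ge c\,(\delta n/e)^n/n$. ∎

A graph is *uniquely $k$-colorable* if its chromatic number is $k$ and $P_G(k)=k!$. Connected bipartite graphs with at least one edge and complete $k$-partite graphs are examples.

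**Theorem 3.3 (Irreducibility).** *Fix $\delta$ and $k\ge2$. If $G$ is a uniquely $k$-colorable $\delta$-expander and $n$ is sufficiently large, then*
$$S(q)=\frac{P_G(q)}{q(q-1)\cdots(q-k+1)}$$
*is irreducible over $\mathbb Q$.*

*Proof.* The polynomial $S$ is monic and integral with $S(k)=1$. Hence every monic irreducible factor $f$ satisfies $|f(k)|=1$.

Apply Theorem 3.2 with $R=k+\frac52$. Apart from the simple zeros $q_k$ and $q_{k+1}$, all zeros of $S$ have distance at least $3/2$ from $k$, while $|q_{k+1}-k|>3/4$. If $f(q_k)\ne0$, then $|f(k)|=1$ forces $f(q)=q-q_{k+1}$. This would give $q_{k+1}=k+1$, contrary to $P_G(k+1)>0$. Thus every irreducible factor vanishes at the simple zero $q_k$, and there is only one factor. ∎

**Remark 3.3.** Condition (1.1) cannot be replaced by a minimum degree condition in Theorems 3.1 and 3.2, as two disjoint cliques of equal size show. However, the existence of roots near the integers requires neither density nor expansion.

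**Theorem 3.4 (Graphs of large minimum degree).** *There is an absolute constant $d_0$ such that every graph of minimum degree $d\ge d_0$ has, for each integer $1\le k\le\sqrt d/3$, a complex chromatic root within distance $e^{-d/(200k)}$ of $k$.*

*Proof.* The polynomial $a_G(s)=(-1)^nP_G(-s)$ has nonnegative coefficients. For a positive integer $s$, it counts pairs consisting of an acyclic orientation and a map $V\to\{1,\dots,s\}$ that is weakly increasing along arcs [17].

Given such a pair for $G-v$, choose a linear order compatible with both the orientation and the map. Inserting $v$ at each position relative to its neighbors shows that
$$a_G(s)\ge(\deg v+1)\,a_{G-v}(s). \tag{3.8}$$
Iterating along a random ordering of $V$ and averaging logarithms gives the bound $a_G(1)\ge((d+1)/e)^n$ of [8].

For a pair counted by $a_G(s+1)$, let $J$ be the set of sources of the subgraph on which the map equals $s+1$. Then $J$ is independent, and that subgraph consists of the vertices reachable from $J$. Hence the pair is determined by $J$ and the pair obtained by merging the two top values. It is also determined by $J$ and its restriction to $G-J$. By (3.8), the number of pairs with a given $J$ is therefore at most
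$$\min\big\{a_G(s),\ (d+1)^{-|J|}a_G(s+1)\big\}.$$
Put $j_0=6n/(d+1)\ge6$. Using the first bound for $|J|\le j_0$ and the second otherwise, we get
$$a_G(s+1)\le\Big(\frac{e(d+1)}6\Big)^{j_0}a_G(s)+a_G(s+1)\sum_{j>j_0}\Big(\frac e6\Big)^j.$$
It follows that $a_G(s+1)\le e^\Lambda a_G(s)$ with $\Lambda=j_0\log(d+1)$. Consequently, for positive integers $\rho$,
$$\max_{|q+1|\le\rho}|P_G(q)|\le a_G(\rho+1)\le e^{\Lambda\rho}\,|P_G(-1)|.$$

Take $\rho=2(k+1)$, and let $\Delta$ be the smaller of $1$ and the distance from $k$ to the nearest root. Jensen's formula on the disc of radius $2\rho$ shows that $|q+1|<\rho$ contains at most $3\Lambda\rho$ roots. Divide $P_G$ by the corresponding Blaschke product for this disc. By Harnack's inequality, the quotient has modulus at least $e^{-2\Lambda\rho}a_G(1)$ at $k$. Each Blaschke factor has modulus at least $\Delta/(2\rho)$ there. Hence
$$k^n\ge P_G(k)\ge\Big(\frac{d+1}e\Big)^n\Big(\frac\Delta{4\rho}\Big)^{3\Lambda\rho}.$$
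Since $(d+1)/(ek)\ge\sqrt{d+1}$ and $\rho\le4k$, this yields
$$\Delta\le4\rho\,e^{-(d+1)/(36\rho)}\le16k\,e^{-d/(144k)}.$$
For large $d$, the last expression is at most $e^{-d/(200k)}<1$. ∎
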